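\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\class}{\mathcal{Q}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Hz}{H^M_{\zeta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of the one smoothing property\\ of the scattering map of the KdV on $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
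Maspero and Schaad proved that, on generic potentials without bound states in weighted Sobolev spaces, the scattering map of the Korteweg-de Vries (KdV) equation is a real analytic diffeomorphism whose nonlinear part, like that of its inverse, gains one derivative. We give a short proof of this theorem. The gain of a derivative comes from a single recursion. Surjectivity is obtained by analytic continuation from small compactly supported potentials, so the existence and uniqueness theorems of inverse scattering are not needed.
\end{abstract}

\section{Introduction}

Many integrable Hamiltonian PDEs in one space dimension are linearized by a change of variables that behaves like a nonlinear Fourier transform. For the KdV on the circle this is the Birkhoff map, and its nonlinear part is known to gain one derivative \cite{KP,KST}. On the line its place is taken by the scattering map \cite{GGKM}, and the corresponding theorem is due to Maspero and Schaad \cite{MS}. They apply it to the action variables and to a comparison of the KdV flow with the Airy flow.

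Our purpose is to give a short proof of their theorem in its full range. From scattering theory we take only the basic identities for Jost solutions recalled at the beginning of Section \ref{sec:jost}.

We write $\jb{x}=(1+x^2)^{1/2}$, and $L^p_M$ for the space of complex valued $q$ with $\jb{x}^Mq\in L^p(\R)$. The real and complex Sobolev spaces on $\R$ are denoted by $H^N$ and $H^N_\C$. We set
\[
\F f(k):=\int_\R e^{2ikx}f(x)\,dx,\qquad \check f(x):=f(-x),\qquad [f,g]:=fg'-f'g .
\]
(In \cite{MS} the transform $\F$ is called $\F_-$.) For $q\in L^2_4$ let $f_1,f_2$ be the Jost solutions of $-f''+qf=k^2f$, normalized by $f_1(q,x,k)\sim e^{ikx}$ as $x\to+\infty$ and $f_2(q,x,k)\sim e^{-ikx}$ as $x\to-\infty$. Define
\begin{equation}\label{wronsk}
W(q,k):=[f_2(q,\cdot,k),f_1(q,\cdot,k)],\qquad S(q,k):=[f_1(q,\cdot,k),f_2(q,\cdot,-k)] .
\end{equation}
The scattering map is $q\mapsto S(q)=S(q,\cdot)$. Its domain is
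\[
\class^{N,M}:=\{q\in H^N\cap L^2_M:\ W(q,0)\neq0,\ -\partial_x^2+q\text{ has no negative eigenvalue}\}.
\]
To describe its range, fix an odd monotone $\zeta\in C^\infty(\R)$ with $\zeta(k)=k$ for $|k|\le 1/2$ and $\zeta(k)=1$ for $k\ge1$. Consider the complex Hilbert space
\[
X:=\{f\in H^{M-1}_\C:\ \zeta\partial_k^Mf\in L^2\},\qquad \norm{f}_X^2:=\norm{f}_{H^{M-1}_\C}^2+\norm{\zeta\partial_k^Mf}_{L^2}^2 .
\]
It is the complexification of $\Hz:=\{f\in X:\overline{f(k)}=f(-k)\}$. The set
\[
\Sc^{M,N}:=\{\sigma\in\Hz\cap L^2_N:\ \sigma(0)>0\}
\]
is an open half space of $\Hz\cap L^2_N$, and in particular it is convex. Analytic and real analytic maps are discussed in Appendix \ref{app:an}.

\begin{theorem}[\cite{MS}]\label{main}
Let $N\ge0$ and $M\ge4$ be integers. Then $\class^{N,M}$ is open in $H^N\cap L^2_M$, and:
\begin{enumerate}[(i)]
\item $S:\class^{N,M}\to\Sc^{M,N}$ is a real analytic diffeomorphism.
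\item $A:=S-\F$ and $B:=S^{-1}-\F^{-1}$ are real analytic as maps
\[
A:\class^{N,M}\to\Hz\cap L^2_{N+1},\qquad B:\Sc^{M,N}\to H^{N+1}\cap L^2_{M-1}.
\]
\end{enumerate}
\end{theorem}

\noindent{\em Outline of the proof:} In Section \ref{sec:jost} we sum the Volterra series of the Jost solution directly in $X$. In Section \ref{sec:dir} we derive the smoothing property of $A$ from the recursion \eqref{rec}. This property reduces the inverse problem to the case $N=0$. In Section \ref{sec:inv} we treat that case. The Gelfand-Levitan-Marchenko equation gives an explicit real analytic left inverse $\Psi$ of $S$ on all of $\Sc^{M,0}$. The identity $S\circ\Psi=\mathrm{Id}$ is then continued analytically from data of small compactly supported potentials.

\vspace{1em}
\noindent{\em Related works:} The classical theory is due to Faddeev \cite{Fa}, Marchenko \cite{Ma}, and Deift and Trubowitz \cite{DT}. Kappeler and Trubowitz \cite{KT} proved that $S$ is a real analytic diffeomorphism in another scale of weighted spaces. Novikov \cite{No} obtained a smoothing result for the inverse problem in $L^1$-based spaces.

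The proof in \cite{MS} estimates the $k$-derivatives of the Jost functions one at a time, then the multilinear terms of $A$, and then all derivatives up to order $N+1$ of the solution of the Gelfand-Levitan-Marchenko equation. It also invokes Faddeev's existence theorem, the injectivity result of \cite{KT}, and Calder\'on's commutator estimate. None of these steps is needed below.

Several of our ingredients are borrowed. The evaluation of the Wronskian at $x=0$, the recovery of $W$ from $S$, and the separate reconstruction of $q$ on two half lines are classical, and we follow \cite{KT,MS} in using them. The identity $B=-\F^{-1}\circ A\circ S^{-1}$ is used in \cite{MS}. Hryniv, Mykytyuk and Perry \cite{HMP} work with Banach algebras of Sobolev functions and with the factor $k/(k+i)$, in Riccati variables. The recursion \eqref{rec} is a version of the one behind the high energy expansion of Jost solutions, and the quadratic smallness of $q-F'$ in Section \ref{sec:glm} is a classical feature of Marchenko's equation; see \cite{Ma} for both. Savchuk and Shkalikov \cite{SS} use a smoothing property to climb a Sobolev scale in inverse Sturm-Liouville problems. The scattering data of compactly supported potentials were characterized by Korotyaev \cite{Ko}; we need only a local statement near $q=0$, which we prove. We are not aware of an earlier use of the continuation argument of Section \ref{sec:onto}.

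\section{Jost solutions}\label{sec:jost}

From now on $M\ge4$ is fixed. Unless stated otherwise, $q\in L^2_M\subset L^1_2$ is complex valued. For $\Im k\ge0$ the function $m(q,x,k):=e^{-ikx}f_1(q,x,k)$ solves
\begin{equation}\label{volt}
m(x,k)=1+\int_x^\infty D_k(t-x)\,q(t)\,m(t,k)\,dt,\qquad D_k(y):=\int_0^ye^{2ik\tau}\,d\tau .
\end{equation}
By iteration $m=\sum_{n\ge0}\mu_n$, where $\mu_0=1$ and
\begin{equation}\label{series}
\mu_n(t_0,k):=\int_{t_0<t_1<\dots<t_n}\ \prod_{j=1}^nD_k(t_j-t_{j-1})\,q(t_j)\,dt_1\cdots dt_n .
\end{equation}
For $t\ge x$ one has $|D_k(t-x)|\le t-x\le\jb{t}\jb{x}$ and $|D_k(t-x)|\le1/|k|$. Therefore
\begin{equation}\label{bounds}
|\mu_n(x,k)|\le\jb{x}\frac{\norm{q}_{L^1_2}^n}{n!},\qquad |m(x,k)-1|\le e^{\norm{q}_{L^1}/|k|}-1\qquad(x\in\R,\ \Im k\ge0).
\end{equation}
In particular $m$ is analytic in $q$, continuous in $\Im k\ge0$, and holomorphic in $\Im k>0$.

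We use the following standard facts \cite[Section 2]{DT}. First,
\begin{gather}
S(q,k)=\int_\R e^{2ikx}q(x)m(x,k)\,dx\quad(k\in\R),\qquad W(q,k)=2ik-\int_\R q(x)m(x,k)\,dx\quad(\Im k\ge0),\label{SW}\\
2ik\,f_2(x,k)=S(q,-k)f_1(x,k)+W(q,k)f_1(x,-k)\qquad(k\in\R).\label{scat}
\end{gather}
Second, if $q$ is real, then
\begin{equation}\label{unit}
\overline{S(q,k)}=S(q,-k),\qquad |W(q,k)|^2=4k^2+|S(q,k)|^2\qquad(k\in\R),
\end{equation}
and the zeros of $W(q,\cdot)$ in $\Im k>0$ are the points $i\kappa$, $\kappa>0$, for which $-\kappa^2$ is an eigenvalue of $-\partial_x^2+q$.

Note that $S(q,0)=-W(q,0)$ by \eqref{SW}. Moreover $f_2(q,x,k)=f_1(\check q,-x,k)$, so \eqref{wronsk} gives
\begin{equation}\label{refl}
S(\check q,k)=S(q,-k),\qquad W(\check q,k)=W(q,k).
\end{equation}
Hence $\class^{0,M}$ is invariant under $q\mapsto\check q$.

The properties of $X$ that we need are collected in Lemma \ref{X}. The main result of this section is the following.

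\begin{proposition}\label{jost}
The maps $q\mapsto m(q,0,\cdot)-1$ and $q\mapsto\partial_xm(q,0,\cdot)$ are analytic from $L^2_M$ to $X$.
\end{proposition}

\begin{proof}
Put $\gamma(x):=\int_x^\infty\jb{t}^2|q(t)|\,dt$. We claim that, for $n\ge1$ and $0\le s\le x$,
\begin{equation}\label{mun}
\norm{e^{2iks}\mu_n(x,\cdot)}_X\le C\norm{q}_{L^2_M}\jb{x}\,\frac{\gamma(x)^{n-1}}{(n-1)!},
\end{equation}
with $C$ depending only on $M$ and $\zeta$. By Fubini's theorem,
\[
e^{2iks}\mu_1(x,k)=\int_s^\infty e^{2iky}\int_y^\infty q(t+x-s)\,dt\,dy .
\]
Since $x-s\ge0$, the norm of $q(\cdot+x-s)$ in $L^2_M(s,\infty)$ is at most $\norm{q}_{L^2_M}$. So the case $n=1$ follows from Lemma \ref{X}(ii). Next,
\[
e^{2iks}\mu_{n+1}(x,k)=\int_x^\infty q(t)\int_0^{t-x}e^{2ik(s+\tau)}\mu_n(t,k)\,d\tau\,dt .
\]
Here $0\le s+\tau\le t$, so \eqref{mun} applies to the integrand. As $(t-x)\jb{t}|q(t)|\le-\gamma'(t)$, we obtain \eqref{mun} for $n+1$.

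Summing over $n$ we find
\[
\norm{e^{2ikx}(m(x,\cdot)-1)}_X\le C\norm{q}_{L^2_M}e^{\gamma(0)}\jb{x}\qquad(x\ge0).
\]
At $x=0$ this shows that the first map is locally bounded. So is the second one, since \eqref{volt} gives
\[
\partial_xm(0,k)=-\F(\one_{(0,\infty)}q)(k)-\int_0^\infty q(t)\,e^{2ikt}(m(t,k)-1)\,dt
\]
and $\F L^2_M=H^M_\C\subset X$. For fixed $k$ both maps are analytic in $q$, and Lemma \ref{an}(i) applies.
\end{proof}

We also need some information on the set $\class^{0,M}$. Let $\G$ be the open set of real $q\in L^2_M$ with $S(q,0)\ne0$.

\begin{lemma}\label{Q}
The set $\class^{0,M}$ is open and closed in $\G$, and it contains every nonzero $q\ge0$ in $L^2_M$. If $q\in\class^{0,M}$, then $W(q,\cdot)$ has no zero in $\Im k\ge0$, and $S(q,0)>0$.
\end{lemma}

\begin{proof}
By \eqref{bounds} and \eqref{SW}, the function $W(q,k)-2ik$ is bounded on $\Im k\ge0$ and depends continuously on $q$ in the supremum norm. For $q\in\G$, \eqref{unit} shows that $W(q,\cdot)$ has no real zero. By Rouch\'e's theorem on large half discs, the number of its zeros in $\Im k>0$ is locally constant on $\G$. The set where this number vanishes is $\class^{0,M}$, which is thus open and closed in $\G$.

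For $q\in\class^{0,M}$ the real function $\kappa\mapsto W(q,i\kappa)=-2\kappa+O(1)$ has no zero on $[0,\infty)$. Hence $S(q,0)=-W(q,0)>0$. Finally, if $q\ge0$ is nonzero, there is no negative eigenvalue, and $m(x,0)\ge1$ by \eqref{series}. So $S(q,0)\ge\int q>0$.
\end{proof}

\section{The smoothing property of the direct map}\label{sec:dir}

In this section we prove the assertions of Theorem \ref{main} about $S$ and $A$. They hold for complex potentials as well.

\begin{theorem}\label{direct}
For every $N\ge0$, the map $A=S-\F$ is analytic from $H^N_\C\cap L^2_M$ to $X\cap L^2_{N+1}$.
\end{theorem}

The decay of $A(q)$ in $k$ comes from the next lemma. For $q,v\in C_c^\infty(\R)$ put
\[
Rv(k):=\int_\R e^{2ikx}v(x)\,(m(q,x,k)-1)\,dx,\qquad Iv(x):=\int_{-\infty}^xv(t)\,dt .
\]
Then $A(q)=Rq$ by \eqref{SW}. We use the notation
\[
|g|_n:=\norm{k^ng}_{L^2(|k|\ge1)},\qquad \norm{v}_{(n)}:=\norm{v}_{H^n_\C}+\norm{Iv}_{L^\infty}.
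\]

\begin{lemma}\label{smooth}
For $q,v\in C_c^\infty(\R)$ and $0\le n\le N$ one has $|Rv|_{n+1}\le C\norm{v}_{(n)}$. The constant $C$ depends only on $N$ and on an upper bound for $\norm{q}_{H^N_\C}+\norm{q}_{L^1}$.
\end{lemma}

\begin{proof}
Insert \eqref{volt} in the definition of $Rv$. Since $e^{2ikx}D_k(t-x)=\int_x^te^{2iky}dy$, Fubini's theorem gives
\begin{equation}\label{Rv}
Rv(k)=\int_\R q(t)\,m(t,k)\int_{-\infty}^te^{2iky}\,Iv(y)\,dy\,dt .
\end{equation}
Multiply by $2ik$ and integrate by parts in $y$. Using \eqref{Rv} for $v'$, whose primitive is $Iv'=v$, we get
\begin{equation}\label{rec}
2ik\,Rv=\F(q\,Iv)+R(q\,Iv)-R(v') .
\end{equation}
For $0\le n\le N$ we have
\begin{equation}\label{prod}
\norm{q\,Iv}_{H^n_\C}+\norm{q\,Iv}_{L^1}\le C\norm{v}_{(n)} .
\end{equation}
This follows from the Leibniz rule, because $\norm{v}_{(n)}$ controls the derivatives of $Iv$ of orders $0,\dots,n$ in $L^\infty$. Hence
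\[
2|Rv|_{n+1}\le C\norm{v}_{(n)}+|R(q\,Iv)|_n+|R(v')|_n ,
\]
and we bound the last two terms by induction on $n$.

{\em Case $n=0$.} By \eqref{bounds}, $|m-1|\le C/|k|$ for $|k|\ge1$. Thus $|R(q\,Iv)|_0\le C\norm{q\,Iv}_{L^1}$. By \eqref{Rv}, Minkowski's inequality and Plancherel's theorem,
\[
|R(v')|_0\le C\int_\R|q(t)|\,\norm{\F(\one_{(-\infty,t)}v)}_{L^2}\,dt\le C\norm{v}_{L^2}.
\]

{\em Case $n\ge1$.} By the induction hypothesis the two terms are bounded by $C\norm{q\,Iv}_{(n-1)}$ and $C\norm{v'}_{(n-1)}$. The first is at most $C\norm{v}_{(n)}$ by \eqref{prod}. So is the second, since $\norm{v'}_{(n-1)}=\norm{v'}_{H^{n-1}_\C}+\norm{v}_{L^\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
Evaluating the Wronskian \eqref{wronsk} at $x=0$ gives
\[
S(q,k)=-m(q,0,k)\,\partial_xm(\check q,0,-k)-\partial_xm(q,0,k)\,m(\check q,0,-k).
\]
The space $X$ is an algebra by Lemma \ref{X}(v), and it is invariant under reflection. So Proposition \ref{jost} shows that $S$, and hence $A$, is analytic from $L^2_M$ to $X$. Lemma \ref{smooth} with $v=q$ gives
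\[
|A(q)|_{N+1}\le C\big(\norm{q}_{H^N_\C}+\norm{q}_{L^1}\big)
\]
for $q\in C_c^\infty$. By density and Fatou's lemma this extends to all $q\in H^N_\C\cap L^2_M$. Thus $A$ is locally bounded with values in $X\cap L^2_{N+1}$, and Lemma \ref{an}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: the direct map]
The set $\class^{N,M}$ is open by Lemma \ref{Q}. By Theorem \ref{direct} and \eqref{unit}, $A$ is real analytic on it with values in $\Hz\cap L^2_{N+1}$. Hence $S=\F+A$ is real analytic with values in $\Hz\cap L^2_N$. By Lemma \ref{Q} these values lie in $\Sc^{M,N}$.
\end{proof}

\section{The inverse map}\label{sec:inv}

It suffices to solve the inverse problem for $N=0$.

\begin{theorem}\label{inverse}
The map $S:\class^{0,M}\to\Sc^{M,0}$ is bijective, and its inverse is real analytic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}: the inverse map]
Restrict the inverse $S^{-1}$ given by Theorem \ref{inverse} to $\Sc^{M,N}$. From $S=\F+A$ we get
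\[
S^{-1}=\F^{-1}+B,\qquad B=-\F^{-1}\circ A\circ S^{-1}.
\]
Suppose that, for some $0\le j\le N$, the map $S^{-1}:\Sc^{M,N}\to H^j\cap L^2_M$ is real analytic. This is true for $j=0$. By Theorem \ref{direct}, $B$ is then real analytic with values in $H^{j+1}\cap L^2_{M-1}$. If $j<N$, it follows that $\F^{-1}+B$ is real analytic with values in $H^{j+1}$. By Lemma \ref{an}(iii) the supposition then holds for $j+1$. It therefore holds for $j=N$, which proves the assertions on both $S^{-1}$ and $B$.
\end{proof}

We turn to the proof of Theorem \ref{inverse}. Introduce the Banach space
\[
Y:=\{F\in H^1_\C:\ F'\in L^2_M\},\qquad \norm{F}_Y:=\norm{F'}_{L^2_M},
\]
which embeds in $L^2_{M-1}$ (see Appendix \ref{app:aux}), and the projection $\Pi:=\F\,\one_{(0,\infty)}\,\F^{-1}$. For $\sigma\in\Sc^{M,0}$ define
\begin{equation}\label{data}
l:=\log\frac{4k^2+\sigma\check\sigma}{4(k^2+1)},\qquad w:=-2(1-ik)\,e^{\Pi l},\qquad r:=\frac{\check\sigma}{w},\qquad F^\sigma(y):=\frac1\pi\int_\R r(k)\,e^{2iky}\,dk .
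\end{equation}

\begin{proposition}\label{fact}
\begin{enumerate}[(i)]
\item The map $\sigma\mapsto F^\sigma$ is real analytic from $\Sc^{M,0}$ to the real valued functions in $Y$. Moreover $|r(k)|<1$ for $k\neq0$.
\item If $\sigma=S(q)$ with $q\in\class^{0,M}$, then $w=W(q,\cdot)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $l=\log(1+h)$, where $h=(\sigma\check\sigma-4)/(4k^2+4)\in X$ is analytic in $\sigma\in X$. For $\sigma\in\Sc^{M,0}$ one has $h>-1$ on $\R$. By Lemma \ref{X}(iii) and (v), the functions $l$, $\Pi l$ and $\check\sigma e^{-\Pi l}$ belong to $X$ and depend analytically on $\sigma$ in a complex neighborhood of $\Sc^{M,0}$. By Lemma \ref{X}(i) the same is true in $Y$ of $\F^{-1}r$, and hence of its reflection $F^\sigma$.

For $\sigma\in\Sc^{M,0}$ the function $l$ is real and even. Hence $\overline{\Pi l(k)}=\Pi l(-k)$ and $2\Re\Pi l=l$. It follows that $\overline{r(k)}=r(-k)$, so $F^\sigma$ is real. It also follows that $|w|^2=4k^2+|\sigma|^2$, which gives the bound on $r$.

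(ii) As $\F^{-1}l\in L^2_{M-1}\subset L^1$, the function $\Pi l$ extends continuously to $\Im k\ge0$, is holomorphic in $\Im k>0$, and vanishes at infinity. By Lemma \ref{Q}, $W/w$ and $w/W$ are then continuous in $\Im k\ge0$ and holomorphic in $\Im k>0$. They tend to $1$ at infinity, and they have modulus one on $\R$ by \eqref{unit}. By the maximum principle $W/w\equiv1$.
\end{proof}

\subsection{The Gelfand-Levitan-Marchenko equation}\label{sec:glm}

On $L^2(0,\infty)$ we use the bilinear pairing $(u,v):=\int_0^\infty uv$. For $F\in Y$ and $x,y\ge0$ put
\[
F_x(y):=F(x+y),\qquad \K_xu(y):=\int_0^\infty F(x+y+z)\,u(z)\,dz .
\]
Define $F'_x$ and $\K'_x$ in the same way from $F'$. These operators are symmetric for the pairing. By Young's inequality their norms on $L^2(0,\infty)$ are at most $\norm{F_x}_{L^1(0,\infty)}$ and $\norm{F_x'}_{L^1(0,\infty)}$, respectively. Also $\norm{\K_x}\le\norm{\K_0}$, because $\K_xu(y)=\K_0u(x+y)$.

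Thus $U:=\{F\in Y:\norm{\K_0}<1\}$ is open in $Y$. For $F\in U$ the Gelfand-Levitan-Marchenko equation
\begin{equation}\label{glm}
E_x+\K_xE_x+F_x=0
\end{equation}
has the unique solution $E_x=-(1+\K_x)^{-1}F_x$ in $L^2(0,\infty)$. Since $F\in H^1_\C\cap W^{1,1}$, the maps $x\mapsto F_x$ and $x\mapsto\K_x$ are $C^1$ in norm, with derivatives $F'_x$ and $\K'_x$. So we may define, for $x>0$,
\begin{equation}\label{theta}
\Theta(F)(x):=\partial_x\big(F(x)+(F_x,E_x)\big)=F'(x)+2(F'_x,E_x)+(E_x,\K'_xE_x).
\end{equation}

\begin{proposition}\label{Theta}
The map $\Theta:U\to L^2_M(0,\infty)$ is analytic and takes real functions to real functions.
\end{proposition}

\begin{proof}
Each of $\norm{F_x}_{L^2}$, $\norm{F'_x}_{L^2}$ and $\norm{F'_x}_{L^1}$, taken over $(0,\infty)$, is at most $C\jb{x}^{1-M}\norm{F}_Y$. Moreover $\norm{E_x}_{L^2}\le(1-\norm{\K_0})^{-1}\norm{F_x}_{L^2}$. Therefore
\[
|\Theta(F)(x)-F'(x)|\le C\jb{x}^{2-2M},
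\]
with $C$ locally uniform on $U$. The right hand side belongs to $L^2_M$, so $\Theta$ is locally bounded. For $0<\alpha<\beta$, the first expression in \eqref{theta} shows that $\int_\alpha^\beta\Theta(F)\,dx$ is analytic in $F$. Now apply Lemma \ref{an}(i). The statement on real functions is clear.
\end{proof}

\begin{lemma}\label{recon}
For every $\sigma\in\Sc^{M,0}$ one has $F^\sigma\in U$. If $\sigma=S(q)$ with $q\in\class^{0,M}$, then $\Theta(F^\sigma)=q$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $F=F^\sigma$. For $u\in L^2(0,\infty)$, extended by zero, and $y>0$,
\begin{equation}\label{hankel}
\K_xu(y)=\frac1\pi\int_\R r(k)\,e^{2ikx}\,\F u(k)\,e^{2iky}\,dk .
\end{equation}
Since $|r|<1$ almost everywhere, Plancherel's theorem gives $\norm{\K_0u}_{L^2}<\norm{u}_{L^2}$ for $u\ne0$. The operator $\K_0$ is Hilbert-Schmidt, as $\int_0^\infty y|F(y)|^2dy<\infty$, so it attains its norm. Hence $\norm{\K_0}<1$.

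Now let $\sigma=S(q)$ and fix $x\ge0$. By \eqref{scat} and Proposition \ref{fact}(ii),
\begin{equation}\label{jump}
\frac{2ik}{W(q,k)}\,m(\check q,-x,k)-1=\big(m(q,x,-k)-1\big)+r(k)\,e^{2ikx}\,m(q,x,k)\qquad(k\in\R).
\end{equation}
By \eqref{bounds}, \eqref{SW} and Lemma \ref{Q}, the left hand side and $m(q,x,k)-1$ are holomorphic in $\Im k>0$, continuous in $\Im k\ge0$, and $O((1+|k|)^{-1})$ there. By the Paley-Wiener theorem both belong to $\F L^2(0,\infty)$. Write $m(q,x,\cdot)=1+\F u$ with $u\in L^2(0,\infty)$, and apply $\frac1\pi\int(\cdot)\,e^{2iky}dk$ to \eqref{jump}. For $y>0$ the left hand side gives $0$, and by \eqref{hankel} the right hand side gives $u+F_x+\K_xu$. Hence $u=E_x$.

By \eqref{glm}, $E_x(y)=-F(x+y)-(F_{x+y},E_x)$ is bounded and continuous on $[0,\infty)$. Using \eqref{volt} and \eqref{bounds} we obtain
\[
E_x(0)=\lim_{\kappa\to+\infty}2\kappa\big(m(x,i\kappa)-1\big)=\lim_{\kappa\to+\infty}\int_x^\infty\big(1-e^{-2\kappa(t-x)}\big)q(t)\,m(t,i\kappa)\,dt=\int_x^\infty q(t)\,dt .
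\]
So $F(x)+(F_x,E_x)=-\int_x^\infty q$, and differentiation gives $\Theta(F)=q$.
\end{proof}

\subsection{Surjectivity}\label{sec:onto}

\begin{proof}[Proof of Theorem \ref{inverse}]
For $\sigma\in\Sc^{M,0}$ define
\[
\Psi(\sigma)(x):=\begin{cases}\Theta(F^\sigma)(x),&x>0,\\ \Theta(F^{\check\sigma})(-x),&x<0.\end{cases}
\]
By Propositions \ref{fact} and \ref{Theta} and Lemma \ref{recon}, $\Psi$ is real analytic from $\Sc^{M,0}$ to the real functions in $L^2_M$. By Lemma \ref{recon} and \eqref{refl},
\begin{equation}\label{left}
\Psi(S(q))=q\qquad\text{for all }q\in\class^{0,M}.
\end{equation}
It remains to show that $S(\Psi(\sigma))=\sigma$ and $\Psi(\sigma)\in\class^{0,M}$ for every $\sigma\in\Sc^{M,0}$. The map $S\circ\Psi$ is well defined and real analytic, because $S$ is analytic on all of $L^2_M$.

{\em Step 1: compactly supported potentials.} For $a>0$ let $V_a$ be the space of real $L^2$ functions supported in $[-a,a]$. On $V_a$ the norms $\norm{\cdot}_{L^2}$, $\norm{\cdot}_{L^2_M}$ and $\norm{\F\,\cdot}_X$ are equivalent. For $-a\le t_0<\dots<t_n\le a$, the function
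\[
k\mapsto e^{2ikt_0}\prod_{j=1}^nD_k(t_j-t_{j-1})
\]
is the Fourier transform of a positive measure on $[t_0,t_n]$ of mass at most $(2a)^n$. Inserting \eqref{series} in \eqref{SW}, we see that for $q\in V_a$ the function $S(q)\in\Hz$ is the Fourier transform of a finite measure on $[-a,a]$. Thus $\F^{-1}\circ S$ is a real analytic map of $V_a$ into itself.

This map fixes $0$, and by \eqref{bounds} and \eqref{SW} its differential at $0$ is the identity. By the inverse function theorem it is a diffeomorphism from an open neighborhood $O$ of $0$ in $V_a$ onto another one. By Lemma \ref{Q}, the set $O\cap\class^{0,M}$ is open in $V_a$ and contains $\varepsilon\one_{[-a,a]}$ for small $\varepsilon>0$. Its image under $S$ is therefore a nonempty open subset of $\Sc^{M,0}\cap\F V_a$. On this subset $S\circ\Psi=\mathrm{Id}$ by \eqref{left}.

{\em Step 2: continuation.} The set $\Sc^{M,0}\cap\F V_a$ is open and convex in $\F V_a$. By Lemma \ref{an}(ii), $S\circ\Psi=\mathrm{Id}$ on all of it. By Lemma \ref{X}(iv), the union of these sets over $a>0$ is dense in $\Sc^{M,0}$. By continuity, $S\circ\Psi=\mathrm{Id}$ on $\Sc^{M,0}$.

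{\em Step 3: absence of bound states.} We now have $S(\Psi(\sigma),0)=\sigma(0)>0$, so $\Psi(\Sc^{M,0})$ is a connected subset of $\G$. It meets $\class^{0,M}$ by \eqref{left}. By Lemma \ref{Q} it is contained in $\class^{0,M}$.
\end{proof}

\appendix
\section{The spaces $X$ and $Y$}\label{app:aux}

For $p\in L^2_M(0,\infty)$, Hardy's inequality \cite[Theorem 330]{HLP} and the Cauchy-Schwarz inequality give
\begin{equation}\label{hardy}
\norm{\int_y^\infty p}_{L^2_{M-1}(0,\infty)}\le C\norm{p}_{L^2_M},\qquad \Big|\int_s^\infty p\,\Big|\le C\jb{s}^{1/2-M}\norm{p}_{L^2_M}\quad(s\ge0).
\end{equation}
Applying the first bound on both half lines, we see that $\norm{P}_{L^2_{M-1}}\le C\norm{P}_Y$, and that $P\mapsto P'$ identifies $Y$ with the functions of integral zero in $L^2_M$.

The space $X$ is a separable Hilbert space in which point evaluations are continuous and separate points. Hence the integrals in the proof of Proposition \ref{jost}, defined for each $k$, are Bochner integrals in $X$. Put $b(k):=k/(k+i)$.

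\begin{lemma}\label{X}
\begin{enumerate}[(i)]
\item A function $f\in L^2$ lies in $X$ if and only if $bf\in H^M_\C$, and $\norm{f}_X\simeq\norm{bf}_{H^M_\C}$. The map $P\mapsto(1-ik)\F P=\F(P+\frac12P')$ is an isomorphism from $Y$ onto $X$.
\item Let $s\ge0$, $p\in L^2_M(s,\infty)$ and $h(y):=\one_{(s,\infty)}(y)\int_y^\infty p$. Then $\norm{\F h}_X\le C\jb{s}^{1/2}\norm{p}_{L^2_M(s,\infty)}$.
\item The projection $\Pi$ is bounded on $X$.
\item Fourier transforms of compactly supported real $L^2$ functions are dense in $\Hz$.
\item Let $\Phi$ be holomorphic on an open set $\Omega\ni0$, with $\Phi(0)=0$. Then $f\mapsto\Phi\circ f$ is analytic from the open set $\{f\in X:f(\R)\subset\Omega\}$ to $X$. Multiplication is a bounded bilinear map $X\times X\to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $b/\zeta$ and $\zeta/b$ are smooth and bounded, and all derivatives of $b$ are bounded. By the Leibniz rule, $f\in X$ if and only if $f\in H^{M-1}_\C$ and $bf\in H^M_\C$, and
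\[
\norm{f}_X\simeq\norm{f}_{H^{M-1}_\C}+\norm{bf}_{H^M_\C}.
\]
Every $f\in L^2$ equals $(1-ik)\F P$ for a unique $P\in H^1_\C$, and then $2bf=\F(P')$. So $bf\in H^M_\C$ if and only if $P\in Y$, with equivalent norms. In that case $\norm{f}_{H^{M-1}_\C}\le C\norm{P+\frac12P'}_{L^2_{M-1}}\le C\norm{P}_Y$.

(ii) Extend $p$ by zero. By \eqref{hardy}, $h\in L^2$, and an integration by parts gives
\[
b\,\F h=\frac{1}{2i(k+i)}\Big(\F p-e^{2iks}\int_s^\infty p\Big).
\]
Since $\norm{e^{2iks}/(k+i)}_{H^M_\C}\le C\jb{s}^M$, the claim follows from (i) and \eqref{hardy}.

(iii) Write $f=\F(P+\frac12P')$ with $P\in Y$. Then $\Pi f=\F(\one_{(0,\infty)}P)+\frac12\F(\one_{(0,\infty)}P')$. The first term is controlled by (ii) with $s=0$ and $p=-P'$. The second one is bounded in $H^M_\C\subset X$.

(iv) An element of $\Hz$ corresponds in (i) to a real $P\in Y$. Approximate $P'$ in $L^2_M$ by compactly supported real functions of integral zero. Their primitives are compactly supported and converge to $P$ in $Y$.

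(v) The set is open because $X$ embeds in the continuous functions vanishing at infinity. From $(\zeta f^{(M-1)})'=\zeta'f^{(M-1)}+\zeta f^{(M)}$ we get
\[
\norm{f}_X\simeq\norm{f}_{H^{M-1}_\C}+\|\zeta f^{(M-1)}\|_{H^1_\C}.
\]
By the chain rule, $\Phi\circ f$ is locally bounded in $H^{M-1}_\C$, and $\zeta\,(\Phi\circ f)^{(M-1)}$ is the sum of $\Phi'(f)\,\zeta f^{(M-1)}$ and of terms
\[
\zeta\,\Phi^{(j)}(f)\,f^{(i_1)}\cdots f^{(i_j)},\qquad j\ge2,\quad 1\le i_1,\dots,i_j\le M-2 .
\]
The factors $\zeta f^{(M-1)}$ and $f^{(i_\nu)}$ lie in the algebra $H^1_\C$, while $\zeta$ and $\Phi^{(j)}(f)$ are bounded and Lipschitz. So $\Phi\circ f$ is locally bounded in $X$, and Lemma \ref{an}(i) applies to the point evaluations. The statement on products follows from the case $\Phi(z)=z^2$ by polarization.
\end{proof}

\section{Analytic maps}\label{app:an}

A map from an open subset of a complex Banach space to a complex Banach space is analytic if it is complex Fr\'echet differentiable. This holds if and only if the map is locally bounded and its composition with every bounded linear functional is analytic \cite[Appendix A]{PT}. A map between open subsets of real Banach spaces is real analytic if, near each point, it extends to an analytic map between the complexifications.

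\begin{lemma}\label{an}
\begin{enumerate}[(i)]
\item Let $G$ be a locally bounded map from an open subset of a complex Banach space to a complex Hilbert space $Z$. Suppose that $\lambda\circ G$ is analytic for all $\lambda$ in a family of bounded linear functionals that separates the points of $Z$. Then $G$ is analytic.
\item A real analytic map on a convex open set that vanishes on a nonempty open subset vanishes identically.
\item Let $Z_1,Z_2$ be Hilbert spaces of real functions, continuously embedded in $L^2$. A map that is real analytic with values in $Z_1$ and in $Z_2$ is real analytic with values in $Z_1\cap Z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The family spans a dense subspace of $Z^*$. So for every $\lambda\in Z^*$ the function $\lambda\circ G$ is a locally uniform limit of analytic functions, and is itself analytic.

(ii) Restrict the map to segments and use the identity theorem in one variable.

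(iii) On a small complex ball around a real point, the two extensions are analytic with values in $L^2$ and agree at the real points. Hence they coincide, and (i) applies with the functionals on $L^2$.
\end{proof}

\end{document}
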